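\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathscr E}
\newcommand{\Li}{\mathscr L}
\newcommand{\M}{\mathscr M}
\newcommand{\Pp}{\mathscr P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fR}{\mathfrak R}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Bijectivity of the FKMM-invariant]{An elementary proof of the
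bijectivity of the FKMM-invariant in low dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the FKMM-invariant classifies ``Quaternionic''
vector bundles over $\Z_2$-CW-complexes of dimension $d\leqslant3$. A bundle
with prescribed invariant is written down by means of a $2\times2$ matrix,
whose entries come from a section of an $\Sph^3$-bundle. An isomorphism between
two bundles with the same invariant is a section of an $\SU(n)$-bundle. Both
sections exist because the fibers are $2$-connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a space with an involution $\tau$, and let $X^\tau$ be its set of
fixed points. Suppose that $\tau$ lifts to a fiberwise anti-linear map $\Theta$
of a complex vector bundle $\E\to X$. The bundle is called \emph{``Real''}, or
an $\fR$-bundle, if $\Theta^2=1$ \cite{At}. It is called
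\emph{``Quaternionic''}, or a $\fQ$-bundle, if $\Theta^2=-1$ \cite{Du}. We
write $\Vect^n_{\fQ}(X,\tau)$ for the set of isomorphism classes of
$\fQ$-bundles of rank $n$, and $\Pic_{\fQ}(X,\tau)$ when $n=1$. The following
hypothesis is in force throughout.

\begin{assumption}[Low-dimensional $\Z_2$-CW-complex]\label{ass}
$X$ is a CW-complex of dimension $d\leqslant3$. Each cell is either
\emph{fixed} pointwise by $\tau$, or belongs to a pair of distinct \emph{free}
cells exchanged by $\tau$.
\end{assumption}

\noindent
Thus $X^\tau$ is the subcomplex formed by the fixed cells. We do not assume that
$X$ is compact or connected.

\medskip

In these dimensions a complex vector bundle of given rank is determined by its
determinant line bundle, which can be arbitrary. For a $\fQ$-bundle of even
rank the determinant is an $\fR$-line bundle, and it comes with a canonical
section over $X^\tau$. The class of this pair is the \emph{FKMM-invariant}
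\[
\kappa\;:\;\Vect^{2m}_{\fQ}(X,\tau)\;\longrightarrow\;
H^2_{\Z_2}\big(X|X^\tau,\Z(1)\big).
\]
It originates in work of Furuta, Kametani, Matsue and Minami \cite{FKMM} and was
developed by De~Nittis and Gomi \cite{DG1,DG2}. The purpose of this paper is to
prove, by elementary means, the two classification theorems of \cite{DG3}. The
first concerns odd rank, which can occur only for free involutions.

\begin{theorem}[Odd rank]\label{thm:odd}
Let $(X,\tau)$ satisfy Assumption~\ref{ass}, with $X^\tau=\emptyset$, and let
$m\in\N$. If $\Pic_{\fQ}(X,\tau)$ is empty, so is
$\Vect^{2m-1}_{\fQ}(X,\tau)$. Otherwise, for any $\fQ$-line bundle $\M_0$, the
first ``Real'' Chern class gives a bijection
\[
\Vect^{2m-1}_{\fQ}(X,\tau)\;\stackrel{\simeq}{\longrightarrow}\;
H^2_{\Z_2}\big(X,\Z(1)\big),\qquad
\E\;\longmapsto\;c_1^{\fR}\big(\det\E\otimes\M_0^*\big).
\]
\end{theorem}

The second is the main result.

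\begin{theorem}[Even rank]\label{thm:even}
Let $(X,\tau)$ satisfy Assumption~\ref{ass}. Then, for every $m\in\N$,
\[
\kappa\;:\;\Vect^{2m}_{\fQ}(X,\tau)\;\stackrel{\simeq}{\longrightarrow}\;
H^2_{\Z_2}\big(X|X^\tau,\Z(1)\big)
\]
is a bijection. If $X^\tau=\emptyset$, the target is $H^2_{\Z_2}(X,\Z(1))$ and
$\kappa(\E)=c_1^{\fR}(\det\E)$.
\end{theorem}

This statement differs from \cite[Theorem~1.3]{DG3} in one respect. That theorem
asserts injectivity for $d\leqslant3$, and bijectivity when $d\leqslant2$ or
$X^\tau=\emptyset$. All of this is contained in Theorem~\ref{thm:even}. It also
asserts, on the basis of an example on lens spaces, that $\kappa$ need not be
surjective for $d=3$. \emph{This last assertion is false.} De~Nittis and Gomi
withdrew it in \cite{DG5}, where they proved bijectivity for all $d\leqslant3$.
Theorem~\ref{thm:even} is therefore their theorem in its corrected and stronger
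form. It also contains \cite[Theorem~1.4]{DG3}, on closed $3$-manifolds with
isolated fixed points, because a smooth involution of a closed manifold admits
an equivariant triangulation \cite{Il}.

\medskip

The idea of the proof is as follows. To realize a given $\fR$-line bundle $\Li$
as a determinant, we do not glue bundles together. We fix the complex bundle
$\C\oplus\Li$ at the outset and look only for $\Theta$. An anti-unitary map
between two planes, with prescribed determinant, is determined by the image
$(a,b)$ of one unit vector. The quadratic equation $\Theta^2=-1$ then turns into
two linear conditions: the function $a$ is odd, and the section $b$ of $\Li$ is
``Real''. So it is enough to find an equivariant section of a bundle of
$3$-spheres, and in dimension at most $3$ nothing obstructs this. The same
extension lemma gives injectivity.

\medskip

Section~\ref{sec:lit} compares this argument with earlier ones.
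Section~\ref{sec:def} contains the definition of $\kappa$. The whole proof is in
Section~\ref{sec:proof}. Section~\ref{sec:lens}, on which nothing else depends,
checks the result on the lens spaces of \cite{DG3}.

\section{Physical background and earlier work}\label{sec:lit}

The occupied states of a gapped family of Hamiltonians with an odd time-reversal
symmetry form a $\fQ$-bundle over the parameter space. For crystals this space
is a torus, and $\kappa$ reproduces the Fu--Kane--Mele indices \cite{DG1}.
Theorem~\ref{thm:even} lists the topological phases over an arbitrary
low-dimensional parameter space.

\medskip

The proof in \cite{DG3} takes injectivity and the stable range theorems from
\cite{DG2}. It then treats surjectivity separately for $d\leqslant1$, for $d=2$,
and for two classes of spaces with $d=3$, using Mayer--Vietoris sequences,
clutching constructions and a relative version of $\kappa$. The proof in
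\cite{DG5} is uniform, and it is the simplest one we know in the literature. It
identifies the target of $\kappa$ with a Bredon cohomology group and represents
that group by an equivariant Eilenberg--Mac\,Lane space. It then compares the
homotopy groups of this space with those of the classifying space of
$\fQ$-bundles, and applies the equivariant Whitehead theorem. (That method also
gives surjectivity for $d=4$, a case not considered here.) The proof below uses
no classifying space, no stable range theorem and no computation in cohomology.
It also produces the bundles explicitly.

\medskip

Several ingredients are borrowed. Extending sections cell by cell is classical
\cite{St}, and so is its equivariant form \cite{Br}. Injectivity was proved by
obstruction arguments in \cite{DG1} and \cite[Theorem~4.7]{DG2}, following
\cite{FKMM}. Section~\ref{sec:inj} is an argument of the same kind, arranged so
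as to work in every rank at once, and we claim no novelty for its idea. When
$\Li$ is trivial, the matrix $U$ of Section~\ref{sec:surj} is a \emph{sewing
matrix} in the sense of Fu and Kane \cite{FK}. Such matrices are studied by
Gaw\k{e}dzki \cite{Ga}, and in \cite{DG4} equivariant maps into $\SU(2)$ are
used to describe $\fQ$-bundles with trivial determinant over spaces with
finitely many fixed points. The step that we have not found elsewhere is to let
the off-diagonal entry be a section of an arbitrary $\fR$-line bundle, and to
deduce surjectivity from this.

\section{``Quaternionic'' vector bundles and the FKMM-invariant}\label{sec:def}

\subsection{Metrics and Kramers bases}\label{sec:kramers}

Isomorphisms of $\fR$- or $\fQ$-bundles are complex bundle isomorphisms that
intertwine the maps $\Theta$. Every such bundle will carry a Hermitian metric
for which $\Theta$ is anti-unitary. One is obtained from an arbitrary metric by
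passing to $\langle v,w\rangle+\langle\Theta w,\Theta v\rangle$.

Let $\E$ be a $\fQ$-bundle and $x\in X^\tau$. For $v\in\E_x$ one has
$\langle v,\Theta v\rangle=\langle\Theta^2v,\Theta v\rangle
=-\langle v,\Theta v\rangle$, so $v\perp\Theta v$. The orthogonal complement of
these two vectors is $\Theta$-invariant. By induction $\E_x$ has even dimension
$2m$ and has an orthonormal basis of the form
\[
(e_1,\Theta e_1,\ldots,e_m,\Theta e_m),
\]
which we call a \emph{Kramers basis}. The same Gram--Schmidt procedure gives
continuous Kramers frames locally on $X^\tau$. A unitary map commutes with
$\Theta$ exactly when it takes Kramers bases to Kramers bases. In such a basis
these maps form the compact symplectic group $\Sp(m)\subset\SU(2m)$.

\subsection{The determinant and its canonical section}

If $\E$ is a $\fQ$-bundle of rank $n$, the map $\det\Theta$ on
$\det\E=\bigwedge^n\E$ has square $(-1)^n$. Hence $\det\E$ is a $\fQ$-line
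bundle for odd $n$ and an $\fR$-line bundle for even $n$. For $n=2m$ the
\emph{canonical section} is
\[
s_{\E}(x)\;:=\;e_1\wedge\Theta e_1\wedge\dots\wedge e_m\wedge\Theta e_m,
\qquad x\in X^\tau.
\]
It does not depend on the Kramers basis, because $\Sp(m)\subset\SU(2m)$. It is
continuous, has unit length, and is fixed by $\det\Theta$.

Both $\det\E$ and $s_{\E}$ are multiplicative under direct sums. The
\emph{product} $\fQ$-bundle of rank $2k$ is the sum of $k$ copies of
$X\times\C^2$ with $\Theta(x,z_1,z_2)=(\tau x,-\bar z_2,\bar z_1)$. Its
determinant is the product $\fR$-line bundle, with canonical section $1$. So
adding a product bundle changes neither the determinant nor the canonical
section.

\subsection{The FKMM-invariant}

By a \emph{pair} $(\Li,s)$ we mean a Hermitian $\fR$-line bundle $(\Li,\rho)$
over $X$ together with a unit section $s$ over $X^\tau$ such that
$\rho\circ s=s$. Two pairs are isomorphic if a unitary isomorphism of $\fR$-line
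bundles takes one section to the other. Let $\Pic_{\fR}(X|X^\tau)$ be the set of
isomorphism classes.

The class of $(\det\E,s_{\E})$ does not depend on the metric of $\E$. Indeed,
the admissible metrics form a convex set, so two canonical sections differ by a
positive factor, and rescaling by the ratio of the two norms on $\det\E$
identifies the two pairs.

Let $H^2_{\Z_2}(X|X^\tau,\Z(1))$ denote the second cohomology group of the pair
$(X\times_{\Z_2}\Sph^\infty,\,X^\tau\times_{\Z_2}\Sph^\infty)$, with integer
coefficients twisted by the sign representation of $\Z_2$. By
\cite[Proposition~2.7]{DG2} there is a natural bijection
\begin{equation}\label{eq:kahn}
\tilde\kappa\;:\;\Pic_{\fR}(X|X^\tau)\;\stackrel{\simeq}{\longrightarrow}\;
H^2_{\Z_2}\big(X|X^\tau,\Z(1)\big).
\end{equation}
For $X^\tau=\emptyset$ it is Kahn's classification of $\fR$-line bundles by
$c_1^{\fR}$ \cite{Ka}.

\begin{definition}[FKMM-invariant \cite{DG2}]\label{def:kappa}
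For a $\fQ$-bundle $\E$ of even rank,
$\kappa(\E):=\tilde\kappa\big[(\det\E,s_{\E})\big]$.
\end{definition}

The bijection \eqref{eq:kahn} concerns line bundles only and holds in every
dimension. We quote it because it is part of the definition of $\kappa$. What
has to be proved is that $\E\mapsto(\det\E,s_{\E})$ is bijective on isomorphism
classes.

\section{The bijectivity of the FKMM-invariant in low dimension}\label{sec:proof}

\subsection{Extension of sections}

A non-empty space $F$ is \emph{$2$-connected} if every map $\Sph^{k-1}\to F$
with $k\leqslant3$ extends to the disk $\D^k$. The spheres of dimension at least
$3$ have this property. So do all the groups $\SU(n)$ and $\Sp(m)$, by induction
from the fibrations $\SU(n-1)\to\SU(n)\to\Sph^{2n-1}$ for $n\geqslant2$ and
$\Sp(m-1)\to\Sp(m)\to\Sph^{4m-1}$ for $m\geqslant1$.

\begin{lemma}\label{lem:ext}
Let $(X,\tau)$ satisfy Assumption~\ref{ass}, and let $\Pp\to X$ be a locally
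trivial bundle with $2$-connected fiber $F$.
\begin{itemize}
\item[(1)] $\Pp$ has a section.
\item[(2)] Let $\iota$ be an involution of $\Pp$ covering $\tau$, with fixed set
$\Pp^\iota$. Every section $X^\tau\to\Pp^\iota$ extends to a section $\sigma$
over $X$ such that $\sigma\circ\tau=\iota\circ\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi:\D^k\to X$ be the characteristic map of a cell. The bundle $\Phi^*\Pp$
is trivial, so a section given on the boundary of the cell amounts to a map
$\Sph^{k-1}\to F$. Since $k\leqslant3$, it extends over the cell. Induction on
the skeleta $X_k$, starting from $X_{-1}=\emptyset$, gives (1).

For (2), suppose that $\sigma$ is defined and equivariant on
$X^\tau\cup X_{k-1}$. Extend it over one member of each pair of free $k$-cells,
and define it on the other member by $\sigma(\tau x):=\iota\sigma(x)$. This
formula already holds on the boundary. Hence the new section is well defined and
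continuous on every closed cell of $X^\tau\cup X_k$, and therefore continuous.
It is equivariant because $\iota^2=1$.
\end{proof}

\subsection{Injectivity}\label{sec:inj}

\begin{proposition}\label{prop:inj}
Let $(\E,\Theta)$ and $(\E',\Theta')$ be $\fQ$-bundles of the same rank $n$. Let
$\varphi:\det\E\to\det\E'$ be a unitary isomorphism that intertwines
$\det\Theta$ with $\det\Theta'$ and, if $X^\tau\neq\emptyset$, takes $s_{\E}$ to
$s_{\E'}$. Then $\E$ and $\E'$ are isomorphic as $\fQ$-bundles.
\end{proposition}

\begin{proof}
Consider the bundle $\Pp\to X$ with fibers
\[
\Pp_x\;:=\;\big\{u:\E_x\to\E'_x\ \text{unitary}\ \big|\ \det u=\varphi_x\big\}.
\]
Choose local orthonormal frames of $\E$ and $\E'$, and multiply one frame vector
by a phase so that $\varphi$ is represented by $1$. This shows that $\Pp$ is
locally trivial with fiber $\SU(n)$. Since $\varphi$ intertwines the
determinants, $\iota(u):=\Theta'u\,\Theta^{-1}$ maps $\Pp_x$ to $\Pp_{\tau x}$.
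Moreover $\iota^2(u)=(-1)u(-1)=u$.

Let $x\in X^\tau$. A unitary map $u:\E_x\to\E'_x$ with $\Theta'u=u\Theta$ takes
Kramers bases to Kramers bases. Hence $\det u$ takes $s_{\E}(x)$ to
$s_{\E'}(x)$, and the condition $\det u=\varphi_x$ holds automatically. So the
fiber of $\Pp^\iota$ over $x$ consists of \emph{all} such $u$. Local Kramers
frames now show that $\Pp^\iota\to X^\tau$ is locally trivial with fiber
$\Sp(n/2)$.

By Lemma~\ref{lem:ext}(1), applied over $X^\tau$, the bundle $\Pp^\iota$ has a
section. By Lemma~\ref{lem:ext}(2) this section extends to an equivariant
section of $\Pp$. That is a unitary isomorphism $u:\E\to\E'$ with
$u\Theta=\Theta'u$.
\end{proof}

\subsection{Surjectivity}\label{sec:surj}

\begin{proposition}\label{prop:surj}
For every pair $(\Li,s)$, the rank $2$ bundle $\E:=\C\oplus\Li$ has a
$\fQ$-structure such that $(\det\E,s_{\E})\simeq(\Li,s)$.
\end{proposition}

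\begin{proof}
The unit sphere bundle of $\E$ has fiber $\Sph^3$ and carries the involution
$(z,\ell)\mapsto(-z,\rho\ell)$, which covers $\tau$ and fixes the section
$(0,s)$ over $X^\tau$. Lemma~\ref{lem:ext}(2) provides a function $a:X\to\C$ and
a section $b$ of $\Li$ with
\begin{equation}\label{eq:ab}
|a|^2+\|b\|^2=1,\qquad a\circ\tau=-a,\qquad b\circ\tau=\rho\circ b,\qquad
(a,b)|_{X^\tau}=(0,s).
\end{equation}
Regard $b(x)$ as a linear map $\C\to\Li_x$, with adjoint $b(x)^*$, and put
\begin{equation}\label{eq:theta}
U:=\begin{pmatrix}a&-b^*\\ b&\bar a\end{pmatrix},\qquad
C(z,\ell):=(\bar z,\rho\ell),\qquad \Theta:=UC.
\end{equation}
After a unit vector of $\Li_x$ is chosen, $U(x)$ is a matrix in $\SU(2)$. Thus
$U$ is a unitary automorphism of $\E$ with $\det U=1$. The map $C$ is an
anti-unitary involution of $\E$ covering $\tau$, so $\Theta$ is anti-unitary and
covers $\tau$.

Conjugation by $C$ replaces $a$ by $\overline{a\circ\tau}=-\bar a$ and $\bar a$
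by $-a$. It replaces $b$ by $\rho\circ b\circ\tau=b$, and therefore leaves $b^*$
unchanged too. Hence
\[
CUC=\begin{pmatrix}-\bar a&-b^*\\ b&-a\end{pmatrix}=-U^*,
\qquad\text{and so}\qquad
\Theta^2=U\,(CUC)=-UU^*=-1.
\]

Identify $\det\E$ with $\Li$ by the unitary map $(1,0)\wedge(0,\ell)\mapsto\ell$.
Then $\det\Theta=\det U\circ\det C=\rho$. Over a fixed point
$\Theta(1,0)=U(1,0)=(0,s)$, so $(1,0),(0,s)$ is a Kramers basis and
$s_{\E}=(1,0)\wedge(0,s)$ corresponds to $s$.
\end{proof}

\subsection{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The map $\E\mapsto(\det\E,s_{\E})$ from $\Vect^{2m}_{\fQ}(X,\tau)$ to
$\Pic_{\fR}(X|X^\tau)$ is injective by Proposition~\ref{prop:inj}. It is
surjective by Proposition~\ref{prop:surj}, after adding the product bundle of
rank $2m-2$. By Definition~\ref{def:kappa}, $\kappa$ is this map followed by the
bijection $\tilde\kappa$, and $\tilde\kappa=c_1^{\fR}$ when $X^\tau=\emptyset$.
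\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Consider $\det:\Vect^{2m-1}_{\fQ}(X,\tau)\to\Pic_{\fQ}(X,\tau)$. An isomorphism
of $\fQ$-line bundles becomes unitary when divided by its pointwise norm, which
is $\tau$-invariant. So $\det$ is injective by Proposition~\ref{prop:inj}. It is
surjective because a $\fQ$-line bundle $\M$ is the determinant of the sum of
$\M$ and the product bundle of rank $2m-2$. Finally, if $\M_0$ is a $\fQ$-line
bundle, then $\M\mapsto\M\otimes\M_0^*$ and $\Li\mapsto\Li\otimes\M_0$ are
inverse bijections between the classes of $\fQ$-line bundles and of $\fR$-line
bundles. The latter are classified by $c_1^{\fR}$.
\end{proof}

\begin{remark}[Normal form]
The proof shows that every $\fQ$-bundle $\E$ of even rank over $X$ is the sum of
a product bundle and a bundle of the form \eqref{eq:theta} with $\Li=\det\E$.
For example, let $X=\Sph^3$ with
$\tau(x_0,x_1,x_2,x_3)=(x_0,-x_1,-x_2,-x_3)$, let $\Li$ be trivial, and let
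$s(\pm1,0,0,0)=\pm1$. Then \eqref{eq:ab} is solved by $a=x_1+\mathrm{i}x_2$ and
$b=x_0+\mathrm{i}x_3$.
\end{remark}

\section{The three-dimensional lens spaces}\label{sec:lens}

Let $L_{2q}=\Sph^3/\Z_{2q}$, where $\Sph^3\subset\C^2$, with the involution
induced by complex conjugation. In \cite[Section~5]{DG3} the set
$\Vect^{2m}_{\fQ}(L_{2q},\tau)$ is found to have $2q$ elements and the target of
$\kappa$ to have $4q$. As pointed out in \cite{DG5}, the error is in
\cite[Lemma~5.3]{DG3}. Here is a direct recount of the target.

We keep two facts from \cite[Lemma~5.1 and Remark~5.2]{DG3}. First, with
$w=\mathrm{e}^{\mathrm{i}\pi/2q}$, the fixed set consists of two circles $S_0$
and $S_1$, parametrized by $c_j(\theta)=w^{-j}(\cos\theta,\sin\theta)$ with
$\theta\in\R/\pi\Z$. Second, the $\fR$-line bundles are, up to isomorphism,
\[
\Li_k=(\Sph^3\times\C)\big/\big((z,\lambda)\sim(uz,u^{-k}\lambda),\
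u\in\Z_{2q}\big),\qquad k\in\Z/2q\Z,
\]
with $\rho[z,\lambda]=[\bar z,\bar\lambda]$.

The unit vectors of $\Li_k$ over $[c_j(\theta)]$ that are fixed by $\rho$ are
$\pm[c_j(\theta),w^{jk}]$. Since $-1\in\Z_{2q}$,
\[
[c_j(\theta+\pi),w^{jk}]\;=\;(-1)^k\,[c_j(\theta),w^{jk}].
\]
For $k=1$ these are the sections proposed in \cite[Lemma~5.3]{DG3}, and they are
not single-valued. A $\rho$-invariant unit section over $S_0\sqcup S_1$ exists
exactly for the $q$ even values of $k$, and then there are four of them.

A unitary automorphism of the $\fR$-line bundle $\Li_k$ is a map
$g:L_{2q}\to\mathrm{U}(1)$ with $g\circ\tau=\bar g$. Since $\pi_1(L_{2q})$ is
finite, $g=\mathrm{e}^{\mathrm{i}f}$ for a continuous real function $f$, and
$f+f\circ\tau$ is a constant in $2\pi\Z$. So $g$ takes one and the same value
$\pm1$ on both circles, and the four sections fall into two classes. The target
of $\kappa$ therefore has $2q$ elements, in agreement with
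Theorem~\ref{thm:even}.

\begin{thebibliography}{FKMM}

\bibitem[At]{At} M.~F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math.
Oxford \textbf{17} (1966), 367--386.

\bibitem[Br]{Br} G.~E. Bredon, \emph{Equivariant Cohomology Theories}, Lecture
Notes in Math. \textbf{34}, Springer, 1967.

\bibitem[DG1]{DG1} G. De Nittis and K. Gomi, \emph{Classification of
``Quaternionic'' Bloch-bundles: topological quantum systems of type AII},
Commun. Math. Phys. \textbf{339} (2015), 1--55; arXiv:1404.5804.

\bibitem[DG2]{DG2} G. De Nittis and K. Gomi, \emph{The cohomological nature of
the Fu--Kane--Mele invariant}, J. Geom. Phys. \textbf{124} (2018), 124--164;
arXiv:1603.09421.

\bibitem[DG3]{DG3} G. De Nittis and K. Gomi, \emph{The FKMM-invariant in low
dimension}, Lett. Math. Phys. \textbf{108} (2018), 1225--1277;
arXiv:1702.04801.

\bibitem[DG4]{DG4} G. De Nittis and K. Gomi, \emph{Differential geometric
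invariants for time-reversal symmetric Bloch-bundles II: the low dimensional
``Quaternionic'' case}, arXiv:1809.05155.

\bibitem[DG5]{DG5} G. De Nittis and K. Gomi, \emph{A new light on the FKMM
invariant and its consequences}, arXiv:2211.07873.

\bibitem[Du]{Du} J.~L. Dupont, \emph{Symplectic bundles and $KR$-theory}, Math.
Scand. \textbf{24} (1969), 27--30.

\bibitem[FK]{FK} L. Fu and C.~L. Kane, \emph{Time reversal polarization and a
$Z_2$ adiabatic spin pump}, Phys. Rev. B \textbf{74} (2006), 195312.

\bibitem[FKMM]{FKMM} M. Furuta, Y. Kametani, H. Matsue and N. Minami,
\emph{Stable-homotopy Seiberg--Witten invariants and Pin bordisms}, UTMS
preprint, University of Tokyo, 2000.

\bibitem[Ga]{Ga} K. Gaw\k{e}dzki, \emph{Square root of gerbe holonomy and
invariants of time-reversal-symmetric topological insulators}, J. Geom. Phys.
\textbf{120} (2017), 169--191.

\bibitem[Il]{Il} S. Illman, \emph{Smooth equivariant triangulations of
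$G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem[Ka]{Ka} B. Kahn, \emph{Construction de classes de Chern
\'equivariantes pour un fibr\'e vectoriel R\'eel}, Comm. Algebra \textbf{15}
(1987), 695--711.

\bibitem[St]{St} N. Steenrod, \emph{The Topology of Fibre Bundles}, Princeton
University Press, 1951.

\end{thebibliography}

\end{document}
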